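\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\frac{d}{dt}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{The sharp damping threshold for attractors of a nonlinear fish-bone\\ bridge model with flow effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

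\begin{document}
\maketitle

\begin{abstract}
\noindent We study the fish-bone model of a suspension bridge with nonlinear cables, Woinowsky-Krieger stretching and piston-theoretic loading. Falocchi and Webster constructed a global attractor for this system when the warping stiffness $\epsilon$ is small. We determine exactly when their restriction can be dropped. Let $\mu,\zeta$ be the vertical and torsional damping coefficients, and let $\gamma$ be the coefficient through which the flow couples the two velocities. A compact global attractor exists for all values of $\epsilon$ and of the other structural parameters if and only if $\gamma^2\le4\mu\zeta$. Above this threshold we construct examples, with equal vertical and torsional principal frequencies, that have no bounded absorbing set. When these frequencies differ, we obtain an attractor for arbitrarily strong flow, provided that either the warping stiffness or the elastic constant of the cables is small. In all the positive cases there is an exponential attractor which is bounded in the space of strong solutions and has finite fractal dimension in the energy space itself.
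\end{abstract}

\section{Introduction}
This paper concerns the long-time behavior of a suspension bridge deck which bends and twists under the action of two cables and of a cross wind. The deck is described by the fish-bone model of \cite{BG}, and the cables by a nonlinearity of Melan type, as in \cite{F}. The wind is non-conservative, so the energy need not decrease, and even the boundedness of the motions requires proof.

The closest earlier work is that of Falocchi and Webster \cite{FW}, who introduced the system considered here. They proved well-posedness. Following the program developed for a plate in \cite{BGLW}, they also obtained a smooth, finite dimensional global attractor, and an exponential attractor whose dimension is finite in a weaker topology. These results require an upper bound on the warping stiffness $\epsilon$, and the authors expected that the bound could not be removed without large torsional damping. We know of no later improvement for this system. The related results of \cite{BGLW,HLW,LRR} treat a single plate, where the flow does not couple two velocities.

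We show that some torsional damping is indeed needed, and we find the exact amount. Whenever we obtain an absorbing set, we also obtain an exponential attractor of finite dimension in the energy space.

\subsection{Modeling discussion}
Let $I=(0,\pi)$. The vertical displacement $w$ and the torsional angle $\theta$ of a deck of half-width $\ell$ satisfy
\begin{equation}\label{sys}
\begin{cases}
w_{tt}+\mu w_t+w_{xxxx}+\big(P-S\int_Iw_x^2\big)w_{xx}+f(w,\theta)_x=g-\beta\Upsilon\theta_t-\eta\theta&\text{in }I\times\R_+,\\
\frac{\ell^2}3\theta_{tt}+\zeta\theta_t+\epsilon\theta_{xxxx}-\kappa\theta_{xx}+\overline f(w,\theta)_x=0&\text{in }I\times\R_+,\\
w=w_{xx}=\theta=\theta_{xx}=0&\text{on }\partial I\times\R_+.
\end{cases}
\end{equation}
The cable terms $f,\overline f$ depend on three constants $a,b,c$ and are defined in Section \ref{s:cable}. The constants $\beta,\Upsilon,\eta$ describe the flow, and $\mu=\delta+\beta$ is the sum of the structural and aerodynamic damping. As in \cite{FW}, we assume throughout that
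\begin{equation}\label{par}
\ell,\epsilon,\zeta,\beta,S,a>0,\qquad \delta,\kappa,P,b,c\ge0,\qquad|\Upsilon|\le\ell,\qquad\eta\in\R,\qquad g\in L^2(I).
\end{equation}
We abbreviate
\[
J:=\frac{\ell^2}3,\qquad\gamma:=\beta\Upsilon,\qquad\rho:=\frac\epsilon J,\qquad\lambda:=\frac\gamma{2\mu},
\]
and note that $|\lambda|\le\ell/2$. To leading order, the $k$-th vertical and torsional modes have frequencies $k^2$ and $\sqrt\rho\,k^2$. We therefore call $\rho=1$ the \emph{resonant} case.

Section \ref{s:prel} fixes the setting and Section \ref{s:res} states the results. Section \ref{s:modal} describes the instability above the threshold. The proofs are in Section \ref{s:proofs}, supported by two appendices.

\section{Preliminaries}\label{s:prel}
\subsection{Function spaces}
Let $e_j=\sqrt{2/\pi}\sin jx$ and $\Lambda e_j=je_j$. For $s\in\R$, let $H_s$ be the Hilbert space with scalar product $(u,v)_s=(\Lambda^su,\Lambda^sv)_{L^2}$ and norm $\|\cdot\|_s$. Thus $H_0=L^2$, $H_1=H^1_0$, $H_2=H^2\cap H^1_0$ and $H_4=\{u\in H^4: u=u_{xx}=0\text{ on }\partial I\}$. The norms increase with $s$, and
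\begin{equation}\label{interp}
\|u\|_1^2\le\|u\|_0\|u\|_2,\qquad\|u_x\|_{L^\infty}^2\le2\|u\|_1\|u\|_2,\qquad\|\phi_x\|_{-1}\le\|\phi\|_0
\end{equation}
for $u\in H_2$ and $\phi\in L^2$. The state is $y=(w,w_t;\theta,\theta_t)$. We set $Y_s=(H_{2+s}\times H_s)^2$, so that $Y:=Y_0$ is the energy space and $Y_2$ is the space of strong solutions. The letters $C$ and $\nu$ denote large and small positive constants, which may change from line to line.

\subsection{The cable nonlinearity}\label{s:cable}
The rest profile of the cables is $s(x)=s_0+\frac a2x(\pi-x)$. Put $A(p)=p/\sqrt{1+p^2}$ and $\xi_0=\sqrt{1+s_x^2}$. The length and the tension of a cable displaced by $u$ are
\[
\cL(u)=\int_I\sqrt{1+(u_x+s_x)^2},\qquad\tau(u)=b\big(\cL(u)-\cL(0)\big)+c\,\xi_0 .
\]
With $u_\pm=w\pm\ell\theta$, define
\[
h(u)=-\tau(u)A(u_x+s_x),\qquad f=h(u_+)+h(u_-),\qquad\overline f=\ell\big[h(u_+)-h(u_-)\big].
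\]
The energy of one cable is $\Pi(u)=\frac b2(\cL(u)-\cL(0))^2+c\int_I\xi_0\big(\sqrt{1+(u_x+s_x)^2}-\xi_0\big)$.

\subsection{Well-posedness}
The total energy is
\[
\cE=\tfrac12\big(\|w_t\|_0^2+\|w\|_2^2+J\|\theta_t\|_0^2+\epsilon\|\theta\|_2^2+\kappa\|\theta\|_1^2\big)+\Pi(u_+)+\Pi(u_-)+\tfrac S4\|w\|_1^4-\tfrac P2\|w\|_1^2-(g,w)_0 .
\]
\begin{theorem}[{\cite[Theorem 2.2]{FW}}]
For each $y_0\in Y$, problem \eqref{sys} has a unique weak solution $S_ty_0\in C([0,\infty);Y)$. If $y_0\in Y_2$, the solution is strong: it belongs to $C([0,\infty);Y_2)\cap C^1([0,\infty);Y)$. Moreover,
\begin{equation}\label{energy}
\dt\cE=-\mu\|w_t\|_0^2-\zeta\|\theta_t\|_0^2-\gamma(\theta_t,w_t)_0-\eta(\theta,w_t)_0 .
\end{equation}
\end{theorem}
We measure the size of a state by
\[
E_*:=1+\|y\|_Y^2+\|w\|_1^4,
\]
and write $F\simeq E_*$ if $\nu E_*-C\le F\le CE_*$. By Lemma \ref{l:cable} below, $\cE\simeq E_*$. Hence \eqref{energy} shows that bounded sets remain bounded on finite time intervals. The nonlinear terms are Lipschitz from bounded subsets of $H_2$ to $L^2$, so solutions depend continuously on the data. We perform all computations on strong solutions and extend the resulting estimates by density.

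\section{Results and discussion}\label{s:res}
The terminology on dissipative systems is recalled in Appendix \ref{a:dyn}.

\subsection{Statement of main results and context}
We begin with dissipativity.

\begin{proposition}\label{p:abs}
The system $(S_t,Y)$ has a bounded absorbing set under any one of the following conditions:
\begin{itemize}
\item[{\rm(H1)}] $\gamma^2\le4\mu\zeta$;
\item[{\rm(H2)}] $\rho\gamma^2<4\mu\zeta$;
\item[{\rm(H3)}] $\rho\ne1$ and $b\le b_*$, where $b_*>0$ depends only on $\mu,\zeta,\gamma,\ell,\epsilon,\kappa$.
\end{itemize}
\end{proposition}
Condition (H1) places no restriction on $\epsilon$, and (H3) allows an arbitrarily strong flow. Each of the three conditions implies
\begin{equation}\label{NR}
\rho\ne1\qquad\text{or}\qquad\gamma^2\le4\mu\zeta .
\end{equation}

\begin{theorem}\label{t:main}
Assume one of {\rm(H1)--(H3)}. More generally, assume that \eqref{NR} holds and that a bounded absorbing set exists. Then $(S_t,Y)$ has a compact global attractor $\mathcal A$ and an exponential attractor $\cM\supset\mathcal A$. Moreover,
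\begin{itemize}
\item $\mathcal A$ and $\cM$ are bounded in $Y_2=(H_4\times H_2)^2$;
\item $\mathcal A$ and $\cM$ have finite fractal dimension in $Y$.
\end{itemize}
\end{theorem}

When \eqref{NR} fails, so can every one of these conclusions.

\begin{theorem}\label{t:neg}
Let $\epsilon=\ell^2/3$ and $\gamma^2>4\mu\zeta$. Let $S>0$, $\kappa,c\ge0$ and $\eta\in\R$ be arbitrary, and let $\omega_0>0$ satisfy $\gamma^2>4(\mu+2\omega_0)(\zeta+2J\omega_0)$. Then there exist $a,b,P>0$, a load $g\in C^\infty(\overline I)$ and a stationary solution $\overline y$ such that
\[
\sup_{\|y-\overline y\|_Y\le r}\|S_ty-\overline y\|_Y\ge r\,e^{\omega_0t}\qquad\text{for all }r>0,\ t\ge0 .
\]
In particular, there is no bounded absorbing set and no global attractor.
\end{theorem}

\begin{corollary}\label{c:iff}
Fix $\ell,\beta,\delta,\Upsilon,\zeta$. The system $(S_t,Y)$ has a compact global attractor for all values of the remaining data in \eqref{par} if and only if
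\[
\beta^2\Upsilon^2\le4\mu\zeta .
\]
The same holds with ``bounded absorbing set'' or ``exponential attractor'' in place of ``compact global attractor''. The constant $4$ in {\rm(H2)} cannot be increased either.
\end{corollary}

\begin{remark}\rm
The hypothesis of \cite[Proposition 3.1, Theorem 3.3]{FW} is $\rho\beta^2<\overline\nu^2$, and the proof there takes $\overline\nu\le\min\{\mu,\zeta/2\}$. The inertia $J$ is not carried through that Lyapunov computation. Once it is restored, $\zeta/2$ becomes $\zeta/(2J)$, and the hypothesis implies $\rho\gamma^2<\frac32\mu\zeta$, a special case of (H2). Some dependence of $\overline\nu$ on $\ell$ is unavoidable. Otherwise one could take $\beta<\min\{\overline\nu,\mu\}$, $\rho=1$ and $\Upsilon=\ell$ large, contradicting Theorem \ref{t:neg}.
\end{remark}

\subsection{Central challenges and contributions}
\begin{itemize}
\item The term $\gamma(\theta_t,w_t)_0$ in \eqref{energy} has the same order as the damping. Under (H2) we use the correctors $(\theta_t,w)_0$ and $(\theta,w)_0$ of \cite{FW}, with better weights. Under (H3) we cancel the term by a second cross multiplier, and control the error by the square of a weak energy of $\theta$.
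\item At $\gamma^2=4\mu\zeta$ only the combination $w+\lambda\theta$ is damped, and the flow still supplies energy through $\eta$. We show that a solution of large energy cannot keep this combination nearly at rest.
\item The quasi-stability theory of \cite{C,CL} gives an exponential attractor of finite dimension in a weaker space. To work in $Y$ we first build a smooth, exponentially attracting set, a strategy used for a plate with large damping in \cite{HLW}. Here the set comes from averaging trajectories over short time intervals, and no extra damping is needed.
\item The linearization at a state with $\theta=0$ is triangular, and its high modes are damped. At a twisted state, the cables feed the vertical motion back into the torsion. At resonance this can destabilize all high modes at once. For instabilities caused by high-frequency resonances in hyperbolic systems, see \cite{LT}.
\end{itemize}

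\begin{remark}\rm
Corollary \ref{c:iff} does not decide each individual choice of parameters. If $\rho\ne1$ and (H1)--(H3) all fail, Theorem \ref{t:main} reduces the problem to the existence of an absorbing set, which we leave open. Also, the state in Theorem \ref{t:neg} has a cable in compression. The model allows this, but a real cable would slacken.
\end{remark}

\section{Stationary solutions and modal analysis}\label{s:modal}
Let $\overline y=(\overline w,0;\overline\theta,0)\in Y_2$ be a stationary solution. Set $\overline u_\pm=\overline w\pm\ell\overline\theta$ and
\[
\overline\sigma=S\|\overline w\|_1^2-P,\qquad\overline\alpha_\pm=\tau(\overline u_\pm)A'(\overline u_{\pm,x}+s_x),\qquad n=\overline\alpha_++\overline\alpha_-,\qquad d=\ell(\overline\alpha_+-\overline\alpha_-).
\]
Consider the matrix function
\[
\mathbb B(x)=-\frac12\begin{pmatrix}1&0\\0&J^{-1}\end{pmatrix}\begin{pmatrix}\mu-i(\overline\sigma+n)&\gamma-id\\-id&\zeta-i(\kappa+\ell^2n)\end{pmatrix}.
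\]
We denote by $n_*,d_*,\mathbb B_*$ the mean values of $n,d,\mathbb B$ over $I$. At resonance, $\mathbb B_*$ governs the high modes of the nonlinear problem, even for perturbations of large energy.

\begin{proposition}\label{p:hf}
Let $\rho=1$ and $v\in\mathbb C^2$. The data
\[
y_k=\overline y+\big(k^{-2}\Im v_1,\ \Re v_1;\ k^{-2}\Im v_2,\ \Re v_2\big)e_k
\]
satisfy $\|y_k-\overline y\|_Y=|v|$ and $\liminf_{k\to\infty}\|S_ty_k-\overline y\|_Y\ge|e^{t\mathbb B_*}v|$ for every $t\ge0$.
\end{proposition}

\begin{proposition}\label{p:stat}
Under the assumptions of Theorem \ref{t:neg}, there exist $a,b,P>0$, $g\in C^\infty(\overline I)$ and a stationary solution for which $\mathbb B_*$ has an eigenvalue with real part $\omega_0$.
\end{proposition}

Theorem \ref{t:neg} follows by taking for $v$ a corresponding eigenvector of length $r$. The two propositions are proved in Sections \ref{s:hf} and \ref{s:stat}.

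\section{Proofs of stated theorems}\label{s:proofs}
We call the first two equations in \eqref{sys} the $w$-equation and the $\theta$-equation.

\subsection{Technical lemmas on the cable nonlinearity}
The following bounds are close to those of \cite[Section 5.1]{FW}.

\begin{lemma}\label{l:cable}
For $u\in H_2$ we have
\begin{gather*}
\|h(u)\|_0\le\pi b\|u\|_1+C,\qquad\|h(u)_x\|_0\le C(1+\|u\|_1)(1+\|u\|_2),\\
-C\le\Pi(u)\le C(1+\|u\|_1^2),\qquad(h(u),u_x)_0\le C(1+\|u\|_1).
\end{gather*}
Along strong solutions, $\dt\Pi(u_\pm)=(h(u_\pm)_x,u_{\pm,t})_0$. With $N:=1+\|w\|_1+\|\theta\|_1$,
\begin{equation}\label{fb}
\|f\|_0+\|\overline f\|_0\le CN,\qquad(\overline f,\theta_x)_0\le CN(1+\|w\|_1).
\end{equation}
\end{lemma}
\begin{proof}
We have $|A|,|A'|\le1$ and $|\cL(u)-\cL(0)|\le\sqrt\pi\|u\|_1$. This gives the first three bounds. For the fourth, put $p=u_x+s_x$. Since $\tau(u)\ge-b\cL(0)$ and $0\le pA(p)\le|p|$,
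\[
(h(u),u_x)_0=-\int_I\tau(u)\,pA(p)+\int_I\tau(u)A(p)s_x\le C(1+\|u\|_1).
\]
Differentiation gives $\Pi'(u)v=-(h(u),v_x)_0$. Finally, \eqref{fb} follows from the identity $(\overline f,\theta_x)_0=\sum_\pm(h(u_\pm),u_{\pm,x})_0-(f,w_x)_0$.
\end{proof}

\subsection{Construction of an absorbing ball: proof of Proposition \ref{p:abs}}
Since $1+\|w\|_1\le CE_*^{1/4}$, the product of $1+\|w\|_1$ with any quantity of size $E_*^{1/2}$ is $O(E_*^{3/4})$. Put
\[
M_1=(w_t,w)_0,\quad M_2=(\theta_t,\theta)_0+\tfrac\zeta{2J}\|\theta\|_0^2,\quad M_3=(\theta_t,w)_0,\quad M_4=(w_t,\theta)_0 .
\]
Testing both equations with $w$ and with $\theta$, and using \eqref{fb}, we obtain
\begin{equation}\label{mult}
\begin{aligned}
M_1'&=\|w_t\|_0^2-\|w\|_2^2-S\|w\|_1^4+O(E_*^{3/4}),\\
M_2'&\le\|\theta_t\|_0^2-\rho\|\theta\|_2^2+CE_*^{3/4},\\
M_3'&=(\theta_t,w_t)_0-\rho(\theta,w)_2+O(E_*^{3/4}),\\
M_4'&=(\theta_t,w_t)_0-(\theta,w)_2-S\|w\|_1^2(\theta,w)_1+O(E_*^{1/2}\|\theta\|_1).
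\end{aligned}
\end{equation}
For $r\in(0,1)$ and $\gamma_3,\gamma_4\in\R$, define
\[
V=\cE+\eta(\theta,w)_0+r(\mu M_1+\zeta M_2)+\gamma_3M_3+\gamma_4M_4 .
\]
The form $\frac J2\|\theta_t\|_0^2+r\zeta M_2$ is positive definite in $(\theta,\theta_t)$ because $r<1$. The terms $(\theta,w)_0$, $M_1$ and $M_3$ are $O(E_*^{3/4})$. Hence $V-\gamma_4M_4\simeq E_*$. By \eqref{energy} and \eqref{mult},
\begin{equation}\label{Vdot}
\begin{aligned}
V'\le{}&-(1-r)\big(\mu\|w_t\|_0^2+\zeta\|\theta_t\|_0^2\big)-(\gamma-\gamma_3-\gamma_4)(\theta_t,w_t)_0\\
&-r\big(\mu\|w\|_2^2+\zeta\rho\|\theta\|_2^2\big)-(\rho\gamma_3+\gamma_4)(\theta,w)_2-r\mu S\|w\|_1^4\\
&+|\gamma_4|\big(S\|w\|_1^3\|\theta\|_1+CE_*^{1/2}\|\theta\|_1\big)+CE_*^{3/4}.
\end{aligned}
\end{equation}

\medskip\noindent\emph{$\bullet$ The case $\gamma^2<4\mu\zeta$, and the case {\rm(H2)}.}
In the first case take $\gamma_3=\gamma_4=0$, and $r$ so small that $\gamma^2<4(1-r)^2\mu\zeta$. In the second take $\gamma_3=\gamma$, $\gamma_4=0$, and $r$ so close to $1$ that $\rho\gamma^2<4r^2\mu\zeta$. Both quadratic forms in \eqref{Vdot} are then negative definite. Thus $V'\le-\nu E_*+C$, and so $V'\le-\nu V+C$. This gives an absorbing set.

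\medskip\noindent\emph{$\bullet$ The case {\rm(H3)}.}
Here $K_0,K_1,\dots$ denote positive constants depending only on $\mu,\zeta,\gamma,\ell,\epsilon,\kappa$. Take $r=\frac12$, $\gamma_3=\gamma/(1-\rho)$ and $\gamma_4=-\rho\gamma_3$. Both cross terms in the first two lines of \eqref{Vdot} vanish, and Young's inequality gives
\begin{equation}\label{V3}
V'\le-\nu E_*-\tfrac{\mu S}4\|w\|_1^4+K_0S\|\theta\|_1^4+C .
\end{equation}
Introduce the weak energy
\[
G=\tfrac J2\|\theta_t\|_{-1}^2+\tfrac\epsilon2\|\theta\|_1^2+\tfrac\kappa2\|\theta\|_0^2+\tfrac\zeta2(\theta_t,\theta)_{-1}+\tfrac{\zeta^2}{4J}\|\theta\|_{-1}^2,
\]
which is equivalent to $\|\theta_t\|_{-1}^2+\|\theta\|_1^2$. Testing the $\theta$-equation with $\Lambda^{-2}(\theta_t+\frac\zeta{2J}\theta)$ gives
\[
G'=-\tfrac\zeta2\|\theta_t\|_{-1}^2-\tfrac\zeta{2J}\big(\epsilon\|\theta\|_1^2+\kappa\|\theta\|_0^2\big)-\big(\overline f_x,\theta_t+\tfrac\zeta{2J}\theta\big)_{-1}.
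\]
By Lemma \ref{l:cable}, $\|\overline f_x\|_{-1}\le2\pi\ell b(\|w\|_1+\ell\|\theta\|_1)+C$. Therefore, for all values of the parameters,
\begin{equation}\label{G}
G'\le-2K_1G+K_2b^2(G+\|w\|_1^2)+C,\qquad|G'|\le C(1+G+\|w\|_1^2).
\end{equation}
If $K_2b^2\le K_1$, then $(G^2)'\le-K_1G^2+K_3b^4\|w\|_1^4+C$. Choose $K_4$ so that $2K_0\|\theta\|_1^4\le K_1K_4G^2$. Then choose $b_*>0$ with $K_2b_*^2\le K_1$ and $K_3K_4b_*^4\le\mu/4$. For $b\le b_*$, \eqref{V3} shows that $V_1=V+K_4SG^2$ satisfies
\[
V_1'\le-\nu(E_*+G^2)+C .
\]
Since $|M_4|\le CE_*^{1/2}G^{1/2}$, we have $V_1\simeq E_*+G^2$. Hence $V_1'\le-\nu V_1+C$, and we conclude as before.

\medskip\noindent\emph{$\bullet$ The critical case $\gamma^2=4\mu\zeta$.}
Now $\lambda\ne0$ and $\zeta=\mu\lambda^2$. Put
\[
z=w+\lambda\theta,\qquad\cE_1=\cE+\eta(\theta,w)_0+\tfrac\eta{2\lambda}\|w\|_0^2\simeq E_* .
\]
From \eqref{energy},
\begin{equation}\label{E1}
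\cE_1'=-\mu\|z_t\|_0^2+\tfrac\eta\lambda(z_t,w)_0\le-\tfrac\mu2\|z_t\|_0^2+C\|w\|_0^2\le CE_*^{1/2}.
\end{equation}

\begin{lemma}\label{l:crit}
There exist $T,R_0>0$ such that $\cE_1(0)>R_0$ implies $\cE_1(T)\le\cE_1(0)-1$.
\end{lemma}

Granting the lemma, choose $R_1\ge R_0$ so that $\cE_1(0)\le R_0$ implies $\cE_1(T)\le R_1$. The set $\{\cE_1\le R_1\}$ is bounded, is mapped into itself by $S_T$, and absorbs bounded sets under iteration of $S_T$. The union of its images under $S_t$, $0\le t\le T$, is a bounded absorbing set. This completes the proof of Proposition \ref{p:abs}.

\begin{proof}[Proof of Lemma \ref{l:crit}]
Let $R=\cE_1(0)$ and suppose that $\cE_1(T)>R-1$. If $R$ is large in terms of $T$, then \eqref{E1} gives first $\cE_1\le2R$ and then $\cE_1\ge R/2$ on $[0,T]$. Thus $\nu R\le E_*\le CR$ on $[0,T]$, with constants independent of $T$. Also,
\begin{equation}\label{D}
D:=\int_0^T\|z_t\|_0^2\le C\Big(1+\int_0^T\|w\|_0^2\Big).
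\end{equation}

\emph{Step 1: a lower bound for $D$.} Since $|\lambda|<\ell$, we can write
\begin{equation}\label{mpm}
\pm\ell\theta=m_\pm(u_\pm-z),\qquad m_\pm=\frac\ell{\ell\mp\lambda}.
\end{equation}
Let $\mathcal F=\frac12(J\|\theta_t\|_0^2+\epsilon\|\theta\|_2^2+\kappa\|\theta\|_1^2)+\sum_\pm m_\pm\Pi(u_\pm)$. Testing the $\theta$-equation with $\theta_t$ and using Lemma \ref{l:cable}, we get
\[
\mathcal F'=-\zeta\|\theta_t\|_0^2+\sum_\pm m_\pm(h(u_\pm)_x,z_t)_0\le-\zeta\|\theta_t\|_0^2+CNE_*^{1/2}\|z_t\|_0 .
\]
Since $w_t=z_t-\lambda\theta_t$, \eqref{mult} gives $(M_1+M_2)'\le-\nu E_*+C(\|z_t\|_0^2+\|\theta_t\|_0^2+1)$. For small $r>0$, the function $\mathcal F_1=\mathcal F+r(M_1+M_2)$ therefore satisfies
\[
|\mathcal F_1|\le CE_*,\qquad\mathcal F_1'\le-\nu E_*+CN^2\|z_t\|_0^2+C .
\]
Integration yields $\nu TR\le CR+CT+CD\sup_{[0,T]}N^2$, with constants independent of $T$. Fix $T$ so that $\nu T\ge C+2$. For large $R$,
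\begin{equation}\label{low}
R\le CD\sup_{[0,T]}N^2 .
\end{equation}
From now on, constants may depend on $T$.

\emph{Step 2: $N\le CR^{1/4}$.} Put $q=R^{1/4}$ and $Q=q+\sup_{[0,T]}G^{1/2}$. On $[0,T]$ we have $\|w\|_1\le Cq$ and $N+\|\overline f\|_0+\|\theta_t\|_{-1}\le CQ$. By \eqref{D}, $D\le Cq^2$.

Fix $\chi=\chi_0^2$ with $\chi_0\in C_c^\infty(0,T)$ and $\int\chi=1$. Write $\av F=\int_0^T\chi F\,dt$ and $\widetilde F=F-\av F$. Then $\|\widetilde z\|_0\le CD^{1/2}\le Cq$, and hence $\|\widetilde\theta\|_0\le Cq$.

Test the $\theta$-equation with $\chi\Lambda^{-2}\widetilde z$ and integrate in time:
\[
\epsilon\av{(\theta,\widetilde z)_1}=J\int_0^T(\theta_t,\chi'\widetilde z+\chi z_t)_{-1}-\big\langle(\zeta\theta_t+\overline f_x,\widetilde z)_{-1}+\kappa(\theta,\widetilde z)_0\big\rangle=O(Qq).
\]
Also $\av{(\theta,\widetilde z)_1}=\av{(\widetilde\theta,\widetilde z)_1}=\lambda\av{\|\widetilde\theta\|_1^2}+O(Qq)$. Therefore $\av{\|\widetilde\theta\|_1^2}\le CQq$.

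Next, test with $\chi\av\theta$. Since $\int\chi'=\int\chi''=0$,
\[
\epsilon\|\av\theta\|_2^2+\kappa\|\av\theta\|_1^2=-\int_0^T(J\chi''-\zeta\chi')(\widetilde\theta,\av\theta)_0+\av{(\overline f,\theta_x)_0}-\av{(\overline f,\widetilde\theta_x)_0}.
\]
By \eqref{fb}, the right side is at most $CQq+CQ(Qq)^{1/2}$. As $q\le Q$, it follows that
\[
\av{\|\theta\|_1^2}=\|\av\theta\|_1^2+\av{\|\widetilde\theta\|_1^2}\le CQ^{3/2}q^{1/2}.
\]
Finally, test with $\chi\Lambda^{-2}\theta$. Since $|\chi'|\le C\chi^{1/2}$, this gives $\av{\|\theta_t\|_{-1}^2}\le CQ\av{\|\theta\|_1^2}^{1/2}$. Hence $\av G\le CQ^{7/4}q^{1/4}$.

The second inequality in \eqref{G} and Gronwall's lemma give $\sup G\le C(\min G+q^2)\le C(\av G+q^2)$. Thus $Q^2\le CQ^{7/4}q^{1/4}$, that is, $Q\le Cq$.

\emph{Step 3: conclusion.} By Step 2, $\int_0^T\|w_t\|_{-1}^2\le2D+2\lambda^2\int_0^T\|\theta_t\|_{-1}^2\le Cq^2$. Testing the $w$-equation with $\Lambda^{-2}w$ gives
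\[
\dt(w_t,w)_{-1}+\|w\|_1^2+S\|w\|_1^2\|w\|_0^2=\|w_t\|_{-1}^2+O(E_*^{3/4}),
\]
and $(w_t,w)_{-1}=O(E_*^{3/4})=O(q^3)$. Hence $\int_0^T\|w\|_0^4\le Cq^3$, and \eqref{D} improves to $D\le Cq^{3/2}$. Now \eqref{low} reads $q^4\le Cq^{7/2}$, which is false for large $R$.
\end{proof}

\subsection{Quasi-stability and attractors: proof of Theorem \ref{t:main}}
For two solutions $y^1,y^2$, put $W=w^1-w^2$, $\Theta=\theta^1-\theta^2$, $U_\pm=W\pm\ell\Theta$, and
\[
X=\|y^1-y^2\|_Y^2,\qquad L=\|W\|_0^2+\|\Theta\|_0^2 .
\]
\begin{lemma}\label{l:qs}
Assume \eqref{NR}. If $\|y^1(t)\|_Y,\|y^2(t)\|_Y\le R$ for all $t\ge0$, then
\begin{equation}\label{qs}
X(t)\le Ce^{-2\nu t}X(0)+C\sup_{[0,t]}L,
\end{equation}
where $C$ and $\nu$ depend only on $R$ and the data in \eqref{par}.
\end{lemma}
\begin{proof}
We use the system \eqref{diff} of Appendix \ref{a:diff}. Let $\cR$ denote any quantity with $|\cR|\le CX^{7/8}L^{1/8}$. Thus $|\cR|\le\varepsilon X+C_\varepsilon L$ for every $\varepsilon>0$. By \eqref{interp} and Lemma \ref{l:diff}, the terms $X^{1/2}(\|W\|_1+\|\Theta\|_1)$ and $\int_I\alpha_{\pm,t}U_{\pm,x}^2$ are of this type.

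Put $\mathcal X_\Theta=\frac12(J\|\Theta_t\|_0^2+\epsilon\|\Theta\|_2^2)$ and $\mathcal X=\mathcal X_\Theta+\frac12(\|W_t\|_0^2+\|W\|_2^2)$. Testing \eqref{diff} with $(W_t,\Theta_t)$, $(W,\Theta)$ and $(\Theta,W)$ gives
\begin{align}
\dt(\mathcal X+\cR)&=-\mu\|W_t\|_0^2-\zeta\|\Theta_t\|_0^2-\gamma(\Theta_t,W_t)_0+\cR,\label{d0}\\
\dt\big[(W_t,W)_0+(\Theta_t,\Theta)_0\big]&=\|W_t\|_0^2+\|\Theta_t\|_0^2-\|W\|_2^2-\rho\|\Theta\|_2^2+\cR,\label{d1}\\
\dt\big[(\Theta_t,W)_0-\rho(W_t,\Theta)_0\big]&=(1-\rho)(\Theta_t,W_t)_0+\cR.\label{d2}
\end{align}
The term under the derivative in \eqref{d0} is $\cR=\frac12\big(\sigma\|W\|_1^2+\kappa\|\Theta\|_1^2+\sum_\pm\int_I\alpha_\pm U_{\pm,x}^2\big)$. The two brackets in \eqref{d1} and \eqref{d2} are also of type $\cR$.

If $\rho\ne1$, add to \eqref{d0} the multiple $\gamma/(1-\rho)$ of \eqref{d2} and a small multiple of \eqref{d1}. We obtain a function $\Phi$ such that
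\begin{equation}\label{Phi}
\nu X-CL\le\Phi\le CX,\qquad\Phi'\le-\nu X+CL .
\end{equation}

If $\gamma^2\le4\mu\zeta$, put $Z=W+\lambda\Theta$. The right side of \eqref{d0} is at most $-\mu\|Z_t\|_0^2+\cR$. As in \eqref{mpm}, $\pm\ell\Theta=m_\pm(U_\pm-Z)$. Testing the second equation of \eqref{diff} with $\Theta_t$ therefore gives
\begin{equation}\label{d3}
\begin{aligned}
\dt\Big(\mathcal X_\Theta+\tfrac\kappa2\|\Theta\|_1^2+\sum_\pm\tfrac{m_\pm}2\int_I\alpha_\pm U_{\pm,x}^2\Big)&=-\zeta\|\Theta_t\|_0^2-\sum_\pm m_\pm\big((\alpha_\pm U_{\pm,x})_x,Z_t\big)_0+\cR\\
&\le-\zeta\|\Theta_t\|_0^2+CX^{1/2}\|Z_t\|_0+\cR .
\end{aligned}
\end{equation}
Recall that $W_t=Z_t-\lambda\Theta_t$. Adding a small multiple of \eqref{d1} to \eqref{d3} makes the right side at most $-\nu X+C\|Z_t\|_0^2+\cR$. Adding a large multiple of \eqref{d0} then gives \eqref{Phi} again.

In both cases $\Phi'\le-\nu\Phi+CL$, and \eqref{qs} follows.
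\end{proof}

We now prove Theorem \ref{t:main}. By Proposition \ref{p:abs}, it suffices to assume \eqref{NR} and the existence of a bounded absorbing set. The orbit of every bounded set is then bounded, and there is a bounded, forward invariant absorbing set $\cB$.

\medskip\noindent\emph{$\bullet$ A smooth attracting set.}
Let $y(t)=S_ty_0$ with $y_0\in\cB$. The velocities are bounded in $L^2$, so $w$ and $\theta$ are Lipschitz in time with values in $L^2$. Applying \eqref{qs} to $y(\cdot+r)$ and $y$ gives
\begin{equation}\label{shift}
\|y(t+r)-y(t)\|_Y\le C(e^{-\nu t}+r)\qquad(t,r\ge0).
\end{equation}
Fix $t$, take $r=e^{-\nu t}$, and let
\[
\widehat y=(\widehat w,\widehat w_1;\widehat\theta,\widehat\theta_1)=\frac1r\int_t^{t+r}y(t')\,dt' .
\]
By \eqref{shift}, $\|\widehat y-y(t)\|_Y\le Ce^{-\nu t}$, and the quotient $(y(t+r)-y(t))/r$ is bounded in $Y$. In particular, $\widehat w_1=(w(t+r)-w(t))/r$ is bounded in $H_2$.

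All terms of the $w$-equation other than $w_{tt}$ and $w_{xxxx}$ are bounded in $L^2$. Averaging the equation thus gives
\[
\|\Lambda^4\widehat w\|_0\le r^{-1}\|w_t(t+r)-w_t(t)\|_0+C\le C .
\]
The same argument applies to $\theta$. Hence there is a ball $B_2$ of $Y_2$ such that
\begin{equation}\label{attr}
\dist_Y(S_t\cB,B_2)\le Ce^{-\nu t}.
\end{equation}

\medskip\noindent\emph{$\bullet$ A compact invariant set.}
A solution starting in $B_2$ is strong and satisfies $\|y_t(0)\|_Y\le C$. Apply \eqref{qs} to $y(\cdot+r)$ and $y$, divide by $r^2$, and let $r\to0$. This gives $\|y_t(t)\|_Y\le C$ for all $t\ge0$. The equations then give $\|y(t)\|_{Y_2}\le C$.

Let $\cK$ be the closure in $Y$ of $\bigcup_{t\ge0}S_tB_2$. It is forward invariant, bounded in $Y_2$, and compact in $Y$. By the bound on $y_t$ and by \eqref{lip}, the map $(t,y)\mapsto S_ty$ is Lipschitz from $[0,T]\times\cK$ to $Y$, for each $T$.

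\medskip\noindent\emph{$\bullet$ The attractors.}
By \eqref{qs} and by \eqref{lip} with $s=-1$, the map $S_T:\cK\to\cK$ satisfies the hypothesis of Lemma \ref{l:disc} when $T$ is large. Let $\cM_0$ be the set given by that lemma, and put
\[
\cM=\bigcup_{0\le t\le T}S_t\cM_0\subset\cK .
\]
This set is forward invariant and attracts $\cK$ exponentially. As a Lipschitz image of $[0,T]\times\cM_0$, it is compact and has finite fractal dimension in $Y$.

It remains to use the transitivity of exponential attraction \cite{FGMZ}. By \eqref{attr} and \eqref{lip},
\[
\dist_Y(S_{t_1+t_2}\cB,\cM)\le Ce^{Ct_2-\nu t_1}+Ce^{-\nu t_2}.
\]
Taking for $t_2$ a small fixed fraction of $t_1$, we see that $\cM$ attracts $\cB$ exponentially. So $\cM$ is an exponential attractor. The global attractor therefore exists and is contained in $\cM$.\qed

\subsection{Proof of Proposition \ref{p:hf}}\label{s:hf}
Fix $T>0$. We use \eqref{diff} with $y^1=S_ty_k$ and $y^2=\overline y$. These solutions are bounded in $Y$ on $[0,T]$, uniformly in $k$. Since $\|y_k-\overline y\|_{Y_{-1}}=|v|/k$, \eqref{lip} and \eqref{interp} give
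\[
\|W\|_1+\|\Theta\|_1\le Ck^{-1},\qquad\|U_{\pm,x}\|_{L^\infty}\le Ck^{-1/2}.
\]
The formulas of Lemma \ref{l:diff} now show that $|\sigma-\overline\sigma|+\|\alpha_\pm-\overline\alpha_\pm\|_{L^\infty}\le Ck^{-1/2}$. In $L^2$, we therefore have
\[
(\alpha_\pm U_{\pm,x})_x=\overline\alpha_\pm U_{\pm,xx}+O(k^{-1/2}),\qquad F_1,F_2=O(k^{-1}).
\]
Define the $\mathbb C^2$-valued function $\psi=(W_t,\Theta_t)^\top+i\Lambda^2(W,\Theta)^\top$. Then $\|\psi\|_0=\|y^1-\overline y\|_Y$ and $\psi(0)=ve_k$. Since $\rho=1$, system \eqref{diff} becomes
\[
\psi_t=i\Lambda^2\psi+\mathbb B\psi+\overline{\mathbb B\psi}+O(k^{-1/2})\qquad\text{in }L^2,
\]
where the bar now denotes complex conjugation.

Put $\phi_j=e^{-ij^2t}\int_I\psi e_j$ and $\mathbb B_{jk}=\int_I\mathbb Be_je_k$. The equation and Bessel's inequality give
\begin{equation}\label{l2}
\sum_j\big(|\phi_j|^2+|\phi_j'|^2+|\mathbb B_{jk}|^2\big)\le C
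\end{equation}
uniformly in $k$ and $t\in[0,T]$. The $k$-th component of the equation is
\[
\phi_k'=\mathbb B_{kk}\phi_k+\sum_{j\ne k}e^{i(j^2-k^2)t}\,\mathbb B_{jk}\phi_j+\sum_je^{-i(j^2+k^2)t}\,\overline{\mathbb B_{jk}\phi_j}+O(k^{-1/2}).
\]
Every frequency in the two sums has modulus at least $k$. Integrating by parts in time and using \eqref{l2} with the Cauchy-Schwarz inequality, we find that the time integrals of the sums are $O(k^{-1})$. Thus
\[
\phi_k(t)=v+\mathbb B_{kk}\int_0^t\phi_k+O(k^{-1/2}).
\]
Finally, $\mathbb B_{kk}=\frac1\pi\int_I\mathbb B(x)(1-\cos2kx)\,dx\to\mathbb B_*$. Gronwall's lemma gives $\phi_k(t)\to e^{t\mathbb B_*}v$. Since $\|\psi(t)\|_0\ge|\phi_k(t)|$, the proof is complete.\qed

\subsection{Proof of Proposition \ref{p:stat}}\label{s:stat}
We first solve the stationary $\theta$-equation for shallow, stiff cables. We then choose $P$ to create the eigenvalue, and $g$ to satisfy the $w$-equation.

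\medskip\noindent\emph{$\bullet$ Rescaling.}
Let $\widehat s=\frac12x(\pi-x)\in H_2$ and $m=\|\widehat s\|_1^2$. For a large constant $B$, set
\[
b=B/a^2,\qquad\overline w=a(\mathsf v-\widehat s),\qquad\overline\theta=a\vartheta .
\]
Then $h(\overline u_\pm)=-a\,\mathsf h_a(\mathsf v\pm\ell\vartheta)$, where
\[
\mathsf h_a(u)=\bigg[B\int_I\frac{u_x^2-\widehat s_x^{\,2}}{\sqrt{1+a^2u_x^2}+\sqrt{1+a^2\widehat s_x^{\,2}}}+c\sqrt{1+a^2\widehat s_x^{\,2}}\bigg]\frac{u_x}{\sqrt{1+a^2u_x^2}} .
\]
The stationary $\theta$-equation reads
\[
\Psi(\vartheta,\mathsf v,a):=\epsilon\vartheta_{xxxx}-\kappa\vartheta_{xx}-\ell\big[\mathsf h_a(\mathsf v+\ell\vartheta)-\mathsf h_a(\mathsf v-\ell\vartheta)\big]_x=0 .
\]
Since $H^1(I)$ is an algebra embedded in $C(\overline I)$, the map $\Psi:H_4\times H_2\times\R\to L^2$ is of class $C^1$. At $a=0$ we have $\mathsf h_0(u)=\big[c+\frac B2(\|u\|_1^2-m)\big]u_x$.

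\medskip\noindent\emph{$\bullet$ An explicit solution at $a=0$.}
Take $\mathsf v=v_0e_1$ and $\vartheta=\vartheta_0e_1$. The two tensions are $\tau_\pm=c+\frac B2\big((v_0\pm\ell\vartheta_0)^2-m\big)$, and
\begin{equation}\label{cubic}
\Psi=\vartheta_0\big\{\epsilon+\kappa+2c\ell^2+B\ell^2(3v_0^2+\ell^2\vartheta_0^2-m)\big\}e_1 .
\end{equation}
This vanishes for $\vartheta_0=B^{-1/2}$ and for $v_0>0$ defined by
\[
3Bv_0^2=Bm-\ell^2-2c-(\epsilon+\kappa)/\ell^2 .
\]
For these values,
\begin{equation}\label{tens}
\tau_++\tau_-=-2Bv_0^2-\frac{\epsilon+\kappa}{\ell^2},\qquad\ell(\tau_+-\tau_-)=2\ell^2v_0\sqrt B,
\end{equation}
and $v_0^2\to m/3$ as $B\to\infty$.

The derivative $\partial_\vartheta\Psi$ at this point is diagonal in the basis $(e_j)$. By \eqref{cubic}, its eigenvalue on $e_1$ is $2\ell^4$. For $j\ge2$, its eigenvalue on $e_j$ is
\[
\epsilon j^4+\kappa j^2+\ell^2(\tau_++\tau_-)j^2=j^2\big[\epsilon(j^2-1)-2B\ell^2v_0^2\big].
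\]
Hence it is an isomorphism from $H_4$ to $L^2$ for all large $B$ outside a discrete set.

\medskip\noindent\emph{$\bullet$ Perturbation.}
For such $B$, the implicit function theorem gives a solution $\vartheta$, close to $\vartheta_0e_1$ in $H_4$, for every $(\mathsf v,a)$ close to $(v_0e_1,0)$ in $H_2\times\R$. Choose $a>0$, and choose $\mathsf v$ so that $\mathsf v-\widehat s$ is a finite sine sum; such sums are dense in $H_2$. Then $\overline w\in H_4\cap C^\infty(\overline I)$. Bootstrapping in the equation $\Psi=0$ gives $\overline\theta\in C^\infty(\overline I)$.

As $(\mathsf v,a)\to(v_0e_1,0)$, we have $\overline\alpha_\pm\to\tau_\pm$ uniformly. We may therefore assume that $n_*$ and $d_*$ are within $1$ of the two numbers in \eqref{tens}. Thus, as $B\to\infty$,
\begin{equation}\label{nd}
n_*=-\tfrac23mB+O(1),\qquad d_*=2\ell^2\sqrt{mB/3}+O(1).
\end{equation}

\medskip\noindent\emph{$\bullet$ The eigenvalue.}
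Let $\mu'=\mu+2\omega_0$ and $\zeta'=\zeta+2J\omega_0$. For $\omega\in\R$, put
\[
p=\overline\sigma+n_*-\omega,\qquad q=\kappa+\ell^2n_*-J\omega .
\]
The number $\omega_0+i\omega/2$ is an eigenvalue of $\mathbb B_*$ if and only if $(\mu'-ip)(\zeta'-iq)+id_*(\gamma-id_*)=0$, that is,
\[
pq=\mu'\zeta'+d_*^2,\qquad\zeta'p+\mu'q=\gamma d_* .
\]
Equivalently, $\zeta'p$ and $\mu'q$ are the two roots of $x^2-\gamma d_*x+\mu'\zeta'(\mu'\zeta'+d_*^2)$. The discriminant is
\[
(\gamma^2-4\mu'\zeta')d_*^2-4(\mu'\zeta')^2,
\]
which is positive for large $B$ by \eqref{nd} and the choice of $\omega_0$. So there is a real solution $(p,q)$. The two roots have the same sign and their sum is $\gamma d_*$, whence $p,q=O(\sqrt B)$.

This pair $(p,q)$ is realized by
\[
\omega=3n_*+\frac{\kappa-q}J,\qquad\overline\sigma=2n_*+p+\frac{\kappa-q}J .
\]
By \eqref{nd}, $\overline\sigma<0$ for large $B$. We can therefore define
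\[
P=S\|\overline w\|_1^2-\overline\sigma>0,\qquad g=\overline w_{xxxx}-\overline\sigma\,\overline w_{xx}+f(\overline w,\overline\theta)_x+\eta\overline\theta\in C^\infty(\overline I).
\]
Neither $P$ nor $g$ enters the $\theta$-equation or $\overline\alpha_\pm$. Hence $(\overline w,0;\overline\theta,0)$ is a stationary solution with the required eigenvalue.\qed

\section{Appendices}
\subsection{Dissipative dynamical systems}\label{a:dyn}
We write $\dist_Y$ for the Hausdorff semidistance. A set is \emph{absorbing} if, for every bounded set $D$, it contains $S_tD$ for all large $t$. A \emph{global attractor} is a compact set $\mathcal A$ such that $S_t\mathcal A=\mathcal A$ for $t\ge0$ and $\dist_Y(S_tD,\mathcal A)\to0$ for every bounded $D$. An \emph{exponential attractor} is a compact, forward invariant set $\cM$ of finite fractal dimension such that $\dist_Y(S_tD,\cM)\le C_De^{-\nu t}$ for every bounded $D$, with $\nu$ independent of $D$.

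If a compact set attracts all bounded sets under a continuous semigroup, then the global attractor exists and is contained in that set; see \cite{C,CL}. The next lemma is also known \cite{EMZ,CL}, and we recall its proof.

\begin{lemma}\label{l:disc}
Let $\cK\subset Y$ be compact, and let $\mathcal S:\cK\to\cK$ satisfy
\[
\|\mathcal Sy^1-\mathcal Sy^2\|_Y\le\tfrac12\|y^1-y^2\|_Y+C_0\|y^1-y^2\|_{Y_{-1}} .
\]
Then there is a compact set $\cM_0\subset\cK$, of finite fractal dimension in $Y$, such that $\mathcal S\cM_0\subset\cM_0$ and $\dist_Y(\mathcal S^k\cK,\cM_0)\le r_k:=(3/4)^k\operatorname{diam}\cK$ for all $k$.
\end{lemma}
\begin{proof}
The embedding $Y\subset Y_{-1}$ is compact. Hence there is an integer $n$ such that every set of $Y$-diameter at most $r$ splits into $n$ sets of $Y_{-1}$-diameter at most $r/(4C_0)$. The images of these pieces under $\mathcal S$ have $Y$-diameter at most $3r/4$. By induction, $\mathcal S^k\cK$ is a union of at most $n^k$ sets of diameter at most $r_k$.

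Let $E_k$ contain one point from each of these sets, and let $\cM_0$ be the closure of $\bigcup_{j,k\ge0}\mathcal S^jE_k$. Invariance and attraction are immediate. For each $m$, the terms with $j+k\ge m$ lie in $\mathcal S^m\cK$, and the other terms contain at most $m^2n^m$ points. So $\cM_0$ is covered by $(m^2+1)n^m$ sets of diameter at most $r_m$, and its dimension is at most $\log n/\log(4/3)$.
\end{proof}

\subsection{Nonlinear difference calculations}\label{a:diff}
The decomposition below is a version of the one in \cite[Section 6.2]{FW}.

\begin{lemma}\label{l:diff}
Let $y^1,y^2$ be strong solutions bounded by $R$ in $Y$ on $[0,T]$. Put
\[
\sigma=S\|w^1\|_1^2-P,\qquad\alpha_\pm=\tau(u^1_\pm)\int_0^1A'\big(u^2_{\pm,x}+s_x+rU_{\pm,x}\big)\,dr .
\]
Then
\begin{equation}\label{diff}
\begin{cases}
W_{tt}+\mu W_t+\gamma\Theta_t+W_{xxxx}-\sigma W_{xx}-(\alpha_+U_{+,x}+\alpha_-U_{-,x})_x=F_1,\\
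J\Theta_{tt}+\zeta\Theta_t+\epsilon\Theta_{xxxx}-\kappa\Theta_{xx}-\ell(\alpha_+U_{+,x}-\alpha_-U_{-,x})_x=F_2,
\end{cases}
\end{equation}
and, with $C=C(R)$ independent of $T$,
\begin{gather*}
\|F_1\|_0+\|F_2\|_0\le C(\|W\|_1+\|\Theta\|_1),\qquad|\sigma|+|\sigma_t|+\|\alpha_\pm\|_{H^1}\le C,\\
\Big|\int_I\alpha_{\pm,t}U_{\pm,x}^2\Big|\le C\|U_\pm\|_1^{1/2}\|U_\pm\|_2^{3/2}.
\end{gather*}
Moreover, for $s\in\{-1,0\}$ and $t\in[0,T]$,
\begin{equation}\label{lip}
\|y^1(t)-y^2(t)\|_{Y_s}\le Ce^{Ct}\|y^1(0)-y^2(0)\|_{Y_s}.
\end{equation}
\end{lemma}
\begin{proof}
We omit the index $\pm$. We have
\[
h(u^1)-h(u^2)=-\alpha U_x-b\big(\cL(u^1)-\cL(u^2)\big)A(u^2_x+s_x).
\]
Thus $F_1$ and $F_2$ are linear combinations of $\Theta$, of $(\|w^1\|_1^2-\|w^2\|_1^2)w^2_{xx}$, and of the terms $(\cL(u^1)-\cL(u^2))A(u^2_x+s_x)_x$. Each of these satisfies the stated bound. The bound on $\alpha$ follows from the boundedness of $A'$ and $A''$, and $\sigma_t=-2S(w^1_{xx},w^1_t)_0$ is bounded.

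Let $u^r=u^2+rU$ and $\phi\in H^1(I)$. The velocities vanish on $\partial I$. Integrating by parts, we see that $\partial_t\tau(u^1)=-b\int_IA(u^1_x+s_x)_x\,u^1_t$ is bounded, and that
\[
\Big|\int_I\tau(u^1)A''(u^r_x+s_x)\,u^r_{xt}\,\phi\Big|=\Big|\int_I\big(\tau(u^1)A''(u^r_x+s_x)\phi\big)_x\,u^r_t\Big|\le C\|\phi\|_{H^1}.
\]
Hence $|\int_I\alpha_t\phi|\le C\|\phi\|_{H^1}$. Take $\phi=U_x^2$, for which $\|\phi\|_{H^1}\le C\|U_x\|_{L^\infty}\|U\|_2$, and apply \eqref{interp}.

Finally, let $s\in\{-1,0\}$. Apart from the second time derivatives and the fourth space derivatives, all terms in \eqref{diff} are bounded in $H_s$ by $C\|y^1-y^2\|_{Y_s}$. Testing with $\Lambda^{2s}(W_t,\Theta_t)$ and applying Gronwall's lemma gives \eqref{lip}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} E. Berchio, F. Gazzola, \emph{A qualitative explanation of the origin of torsional instability in suspension bridges}, Nonlinear Anal. 121 (2015), 54--72.
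\bibitem{BGLW} D. Bonheure, F. Gazzola, I. Lasiecka, J.T. Webster, \emph{Long-time dynamics of a hinged-free plate driven by a non-conservative force}, arXiv:2007.01801.
\bibitem{C} I. Chueshov, \emph{Dynamics of Quasi-Stable Dissipative Systems}, Springer, 2015.
\bibitem{CL} I. Chueshov, I. Lasiecka, \emph{Von Karman Evolution Equations: Well-posedness and Long-Time Dynamics}, Springer, 2010.
\bibitem{EMZ} M. Efendiev, A. Miranville, S. Zelik, \emph{Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$}, C. R. Acad. Sci. Paris S\'er. I 330 (2000), 713--718.
\bibitem{FGMZ} P. Fabrie, C. Galusinski, A. Miranville, S. Zelik, \emph{Uniform exponential attractors for a singularly perturbed damped wave equation}, Discrete Contin. Dyn. Syst. 10 (2004), 211--238.
\bibitem{F} A. Falocchi, \emph{Torsional instability and sensitivity analysis in a suspension bridge model related to the Melan equation}, arXiv:1807.07498.
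\bibitem{FW} A. Falocchi, J.T. Webster, \emph{Analysis of a nonlinear fish-bone model for suspension bridges with rigid hangers in the presence of flow effects}, arXiv:2407.06710. Our references are to the arXiv version.
\bibitem{HLW} J.S. Howell, I. Lasiecka, J.T. Webster, \emph{Quasi-stability and exponential attractors for a non-gradient system: applications to piston-theoretic plates with internal damping}, arXiv:1609.02211.
\bibitem{LRR} I. Lasiecka, J.H. Rodrigues, M. Roy, \emph{Attractors for second order in time non-conservative dynamics with nonlinear damping}, arXiv:2507.04154.
\bibitem{LT} Y. Lu, B. Texier, \emph{A stability criterion for high-frequency oscillations}, arXiv:1307.4196.
\end{thebibliography}

\end{document}
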